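\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nH}{\nabla_H}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FC}{\mathscr{FC}^\infty_b(X)}
\newcommand{\elle}{\mathrm{L}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Exact domains of weighted elliptic operators in convex sets]{Maximal Sobolev regularity and exact domains for elliptic operators in convex subsets of Banach spaces with a weighted Gaussian measure}
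\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a non-degenerate centered Gaussian measure on a separable Banach space, let $U$ be a lower semicontinuous convex function and let $\Omega$ be a closed convex set. We study the operator $L$ associated with the gradient form of $e^{-U}\mu$ on $\Omega$, assuming no regularity of $U$ or of $\partial\Omega$. For every $1<p\le2$ we determine the domain of $L$ in $\elle^p$: it consists of the functions $u\in W^{2,p}$ for which the second differences of the potential in the direction $\nH u$ satisfy an explicit integral condition. For $p=2$ the known $W^{2,2}$ estimate becomes an identity. For $1<p<2$ we obtain two-sided inequalities of Meyer type, with constants depending only on $p$. For $p>2$ the $W^{2,p}$ regularity fails. When $U$ and $\Omega$ are regular we prove a Reilly formula and describe the $\elle^2$ domain through the Neumann condition, without the density and extension assumptions of earlier work.
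\end{abstract}

\maketitle

\section{Introduction}

Consider a non-degenerate centered Gaussian measure $\mu$ on a separable Banach space $X$, and let $H$ be its Cameron--Martin space. Given a convex set $\Omega\subseteq X$ and a convex function $U$, let $\nu$ be the restriction of $e^{-U}\mu$ to $\Omega$. This paper concerns the equation
\begin{equation}\label{problem}
\lambda u-Lu=f\qquad\text{in }\Omega,
\end{equation}
where $\lambda>0$, $f\in\elle^p(\Omega,\nu)$, and $L$ is the self-adjoint operator of the form
\[
\E(u,\varphi)=\int_\Omega\gen{\nH u,\nH\varphi}_H\,d\nu,\qquad u,\varphi\in W^{1,2}(\Omega,\nu).
\]
We write $L_p$ for the generator in $\elle^p(\Omega,\nu)$ of the corresponding Markov semigroup, so that $L=L_2$. A \emph{weak solution} of \eqref{problem} is a function $u\in W^{1,p}(\Omega,\nu)$ such that $\int(\lambda u\varphi+\gen{\nH u,\nH\varphi}_H)\,d\nu=\int f\varphi\,d\nu$ for all smooth cylindrical $\varphi$. Norms in $\elle^p(\Omega,\nu)$ are denoted by $\norm{\cdot}_p$, and Hessians are measured in the Hilbert--Schmidt norm.

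For $p=2$, second order regularity was proved by Da Prato and Lunardi in finite dimension \cite{DPL04} and in Hilbert spaces \cite{DPL15}, and by Cappa \cite{Cap16} in Banach spaces when $U\equiv0$. Our starting point is the main theorem of Cappa and Ferrari \cite{CF18}. It assumes that $U\in W^{1,\tau}(X,\mu)$ for some $\tau>3$ and that $\Omega$ is a sublevel set of a non-degenerate function in $\bigcap_qW^{2,q}(X,\mu)$. It states that the weak solution belongs to $W^{2,2}(\Omega,\nu)$, with
\begin{equation}\label{CF}
\norm{u}_2\le\lambda^{-1}\norm f_2,\qquad\norm{\nH u}_2\le\lambda^{-1/2}\norm f_2,\qquad\norm{\nH^2u}_2\le\sqrt2\,\norm f_2.
\end{equation}

These bounds do not say which functions are solutions. Addona, Cappa and Ferrari \cite{ACF20} studied that question for $p=2$ and more regular data. They identified $D(L)$ when $\Omega=X$ and $\nH U$ is $H$-Lipschitz, and when $\Omega$ is a half-space and $U\equiv0$. Their other characterizations are conditional on the density of a class of cylindrical functions or on the existence of an extension operator.

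For $p\neq2$, Meyer's inequalities \cite{Mey84} give $D(L_p)=W^{2,p}(X,\mu)$ when $\Omega=X$ and $U\equiv 0$. The Neumann Laplacian in convex subsets of $\R^n$ is treated in \cite{AJ94}, with constants depending on $n$. Recently Ouyang, Spector and Stockdale \cite{OSS26} showed that obstacle problems give dimension-free weak type $(1,1)$ bounds. Their method was applied to the Gaussian Hessian in \cite{CCLZ26} and put in abstract form in \cite{Ouh26,BHV26}. It turns an $\elle^2$ bound for a local operator into $\elle^p$ bounds for $1<p<2$, but it does not give the reverse inequalities.

We determine $D(L_p)$ for all $1<p\le2$ under the following assumption alone.

\begin{hyp}\label{hyp}
The function $U:X\to\R\cup\{+\infty\}$ is convex and lower semicontinuous, the set $\Omega$ is closed and convex, and $\mu(\Omega\cap\{U<+\infty\})>0$. We put $V=U$ in $\Omega$ and $V=+\infty$ outside $\Omega$, so that $\nu=e^{-V}\mu$.
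\end{hyp}

In this generality we have no Hessian of $U$, no normal vector and no surface measure at our disposal. We use finite differences instead. If $V(x)<+\infty$ and $h\in H$, let
\begin{align}
S(x,h)&=V(x+h)+V(x-h)-2V(x),\notag\\
B(x,h)&=\inf_{s>0}\Big\{V(x+h)-V(x)+\frac{V(x-sh)-V(x)}{s}\Big\}.\label{defB}
\end{align}
Both take values in $[0,+\infty]$. Where $V$ is differentiable, $B(x,h)$ is the Taylor remainder $V(x+h)-V(x)-\gen{\nH V(x),h}_H$. For a measurable field $\Phi:\Omega\to H$ we set
\[
\omega(\Phi)=\int_\Omega\min\{1,S(x,\Phi(x))\}\,d\nu(x),\qquad
\kappa(\Phi)=\int_\Omega\big(1-e^{-B(x,\Phi(x))}\big)\,d\nu(x).
\]

\begin{thm}\label{main2}
Assume Hypothesis \ref{hyp}. Then
\[
D(L)=\Big\{u\in W^{2,2}(\Omega,\nu)\ \Big|\ \liminf_{t\to0^+}t^{-2}\omega(t\nH u)<+\infty\Big\}.
\]
For every $u\in D(L)$ the limit $K(u)=\lim_{t\to0}2t^{-2}\kappa(t\nH u)$ exists, and
\begin{equation}\label{identity}
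\norm{Lu}_2^2=\norm{\nH^2u}_2^2+\norm{\nH u}_2^2+K(u).
\end{equation}
In particular, for $\lambda>0$ and $f\in\elle^2(\Omega,\nu)$ the unique weak solution of \eqref{problem} belongs to $W^{2,2}(\Omega,\nu)$ and satisfies
\begin{equation}\label{identityf}
\lambda^2\norm u_2^2+(2\lambda+1)\norm{\nH u}_2^2+\norm{\nH^2u}_2^2+K(u)=\norm f_2^2 .
\end{equation}
\end{thm}

Since $K(u)\ge0$, identity \eqref{identityf} contains \eqref{CF}, with the optimal constant $1$ in place of $\sqrt2$. If $U\equiv0$ and $\Omega$ is any closed convex set of positive measure, the theorem says that a function $u\in W^{2,2}(\Omega,\mu)$ belongs to $D(L)$ exactly when
\[
\mu\{x\in\Omega\mid x+t\nH u(x)\notin\Omega\}=O(t^2)\qquad\text{as }t\to0.
\]

\begin{thm}\label{mainp}
Assume Hypothesis \ref{hyp}, let $1<p<2$, and put
\[
[\Phi]_p=\Big(\int_0^{+\infty}\omega(t\Phi)\,\frac{dt}{t^{1+p}}\Big)^{1/p}.
\]
Then $D(L_p)=\{u\in W^{2,p}(\Omega,\nu)\mid[\nH u]_p<+\infty\}$. There is a constant $C_p$, depending only on $p$, such that for all $u\in D(L_p)$
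\begin{equation}\label{meyer}
C_p^{-1}\norm{L_pu}_p\le\norm{\nH^2u}_p+\norm{\nH u}_p+[\nH u]_p\le C_p\norm{L_pu}_p .
\end{equation}
For $\lambda>0$ and $f\in\elle^p(\Omega,\nu)$, problem \eqref{problem} has a unique weak solution $u$. It belongs to $W^{2,p}(\Omega,\nu)$, and
\[
\norm{\nH^2u}_p\le C_p\norm f_p,\qquad\sup_{M>0}M\,\nu\{|\nH^2u|>M\}\le2\norm f_1 .
\]
\end{thm}

For every $p>2$ the inclusion $D(L_p)\subseteq W^{2,p}(\Omega,\nu)$ can fail, already in the plane (Section \ref{sec:ex}). For regular data the term $K(u)$ can be written with derivatives and traces. The assumptions we need are a subset of the standing assumptions of \cite{ACF20}.

\begin{hyp}\label{hypreg}
Hypothesis \ref{hyp} holds and $U\in W^{2,\tau}(X,\mu)$ for some $\tau>3$. Either $\Omega=X$, or $\Omega=G^{-1}(-\infty,0]$ where $G:X\to\R$ is convex and, for every $q>1$, $G$ is a $(3,q)$-precise version of an element of $W^{3,q}(X,\mu)$ and $|\nH G|_H^{-1}\in\elle^q(\Omega,\mu)$.
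\end{hyp}

Let $\rho$ be the Feyel--de La Pradelle surface measure on $G^{-1}(0)$ and $\Tr$ the trace operator. We write $\sigma=e^{-\Tr U}\rho$ and $\mathrm{II}=\Tr(\nH^2G/|\nH G|_H)$.

\begin{thm}\label{mainreg}
Assume Hypothesis \ref{hypreg}. A function $u$ belongs to $D(L)$ if and only if $u\in W^{2,2}(\Omega,\nu)$, $\gen{\Tr\nH u,\Tr\nH G}_H=0$ $\sigma$-a.e., and the quantity
\begin{equation}\label{reilly}
\int_\Omega\gen{\nH^2U\,\nH u,\nH u}_H\,d\nu+\int_{G^{-1}(0)}\gen{\mathrm{II}\,\Tr\nH u,\Tr\nH u}_H\,d\sigma
\end{equation}
is finite. In this case \eqref{reilly} equals $K(u)$. If $\Omega=X$, the boundary condition and the boundary integral are omitted.
\end{thm}

For the whole space and for half-spaces this removes the density assumptions of \cite{ACF20}. For curved sets, such as balls in a Hilbert space, we know of no earlier unconditional description of $D(L)$ in infinite dimension.

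Some parts of these statements follow from known methods. The inequality $\norm{\nH^2u}_2^2+\norm{\nH u}_2^2\le\norm{Lu}_2^2$ is the integrated Bochner inequality. It has an abstract counterpart in \cite{Gig18}, where the curvature term is \emph{defined} as the remainder in Bochner's formula. Given this inequality, the weak type bound and the upper bounds for $\norm{\nH u}_p$ and $\norm{\nH^2u}_p$ are instances of the principle of \cite{OSS26,CCLZ26,Ouh26,BHV26}. For smooth finite dimensional data, \eqref{identity} with \eqref{reilly} is the weighted Reilly formula \cite{MD10}. What we believe to be new are the three characterizations of the domain, the formula for $K(u)$ in terms of $V$, the estimate of $[\nH u]_p$, and the left inequality in \eqref{meyer}.

The proofs of Theorems \ref{main2} and \ref{mainp} rest on the Jacobian of the shift $x\mapsto x+t\nH u(x)$ with respect to $\nu$. Formally it is the product of $e^{tLu}$ and of a factor in $[0,1]$ which involves $\nH u$, $\nH^2u$ and $B$. The shift is onto, by the contact argument of the Alexandrov--Bakelman--Pucci method (see \cite{Cab97}). Hence the Jacobian has integral at least $\nu(X)$, and this gives the direct estimates. The shift is also injective outside a small set, by the Lusin--Lipschitz estimate of Ambrosio, Bru\`e and Trevisan \cite{ABT18}. Hence the integral over the remaining set is at most $\nu(X)$, and this gives the reverse estimates. The Gaussian Jacobian is that of Ramer and Kusuoka (see \cite{UZ00}). The Taylor remainder of the potential enters in the same way in transport proofs of functional inequalities \cite{Cor02}.

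Section \ref{sec:pre} contains the definitions and a cylindrical approximation of the problem. In Section \ref{sec:shift} we compute the Jacobian, and in Section \ref{sec:lusin} we adapt two known tools to our setting. The direct estimates are proved in Section \ref{sec:dir} and the reverse ones in Section \ref{sec:rev}, where the proofs of Theorems \ref{main2} and \ref{mainp} are completed. Theorem \ref{mainreg} is proved in Section \ref{sec:neu}, and Section \ref{sec:ex} contains examples.

\section{Notations and preliminaries}\label{sec:pre}

Hypothesis \ref{hyp} is assumed throughout, and functions are real valued unless stated otherwise. We refer to \cite{Bog98} for Gaussian measures. We denote by $R_\mu:X^*\to H$ the covariance operator, and fix an orthonormal basis $e_i=R_\mu\hat e_i$ of $H$ with $\hat e_i\in X^*$. The derivative along $e_i$ is $\partial_i$, and $\mathcal H_2$ is the space of Hilbert--Schmidt operators in $H$. From now on $|\cdot|$ and $\gen{\cdot,\cdot}$ stand for the norm and the inner product of $H$, of $\mathcal H_2$ or of $H\times\mathcal H_2$. We abbreviate
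\[
\D u=(\nH u,\nH^2u),\qquad\psi(r)=1-e^{-r}.
\]
The symbol $C_p$ denotes a constant which depends only on $p$ and may change from line to line.

\subsection{Cylindrical functions}
The space $\FC$ consists of the functions $\varphi\circ\pi$, where $\varphi\in C_b^\infty(\R^N)$ and $\pi=(x_1^*,\dots,x_N^*)$ with $x_i^*\in X^*$. Finitely many cylindrical functions can always be written with the same $\pi$, and with $x_1^*,\dots,x_N^*$ orthonormal in $\elle^2(X,\mu)$. The vectors $R_\mu x_i^*$ are then orthonormal in $H$, and we identify their span with $\R^N$. Thus $X=\ker\pi\oplus\R^N$, and $\mu$ is the product of a measure on $\ker\pi$ and the standard Gaussian measure on $\R^N$. We use the same symbol for $\varphi$ and $\varphi\circ\pi$.

\subsection{Sobolev spaces}
The measure $\nu$ is finite, because $V$ has a continuous affine minorant. As is known for log-concave measures (see \cite{ASZ09}), each $\partial_i$ with domain $\FC$ is closable in $\elle^p(\Omega,\nu)$, $1\le p<\infty$. Indeed, let $\varphi_k\to0$ and $\partial_i\varphi_k\to\eta$ in $\elle^p(\Omega,\nu)$. On each line parallel to $e_i$ the set $\{V<+\infty\}$ is an interval, and $V$ is continuous in its interior. Along a subsequence, on almost every line, both convergences hold in $\elle^p_{\rm loc}$ of this interior. Hence $\eta=0$.

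We may therefore define $W^{1,p}(\Omega,\nu)$ and $W^{2,p}(\Omega,\nu)$ as the domains of the closures of $\nH$ and of $\D$, starting from $\FC$. This is the definition used in \cite{CF18}. Spaces of Hilbert valued functions are defined in the same way.

The chain rule holds for compositions with Lipschitz $C^1$ functions. In particular $\E$ is a Dirichlet form. So $R_\lambda=(\lambda-L)^{-1}$ extends to $(\lambda-L_p)^{-1}$, and $\lambda R_\lambda$ is a contraction in every $\elle^p(\Omega,\nu)$. We put $\E_\lambda(u,\varphi)=\E(u,\varphi)+\lambda\int u\varphi\,d\nu$. We shall use the locality property
\begin{equation}\label{local}
\D u=\D v\quad\nu\text{-a.e. in }\{u=v\},\qquad u,v\in W^{2,p}(\Omega,\nu).
\end{equation}
To prove it, let $z\in W^{1,p}(\Omega,\nu)$ and let $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. As $\eps\to0$, the functions $\int_0^z\chi(r/\eps)\,dr$ tend to $0$ and their gradients tend to $1_{\{z=0\}}\nH z$, in $\elle^p$. So $\nH z=0$ a.e. in $\{z=0\}$. Now take $z=u-v$ and $z=\partial_i(u-v)$.

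\subsection{Cylindrical approximation of the problem}
Since $X$ is separable, $V=\sup_ka_k$ for a sequence of continuous affine functions $a_k$. Let
\[
V_n=\frac1n\log\Big(\frac1n\sum_{k=1}^ne^{na_k}\Big),\qquad\nu_n=e^{-V_n}\mu .
\]
The function $V_n$ is convex, cylindrical and smooth, and its derivatives of positive order are bounded. Moreover $\max_{k\le n}a_k-n^{-1}\log n\le V_n\le V$. It follows that
\begin{equation}\label{Vn}
V_n(x)\to V(x),\qquad\liminf_{n}V_n(x_n)\ge V(x)\quad\text{whenever }x_n\to x\text{ in }X.
\end{equation}
Also $\nu\le\nu_n$, and $(\nu_n-\nu)(X)\to0$ by dominated convergence.

For $w\in\FC$ we write $w$ and $V_n$ as functions of the same variable $\xi\in\R^N$, and we set $L^{(n)}w=\Delta w-\gen{\xi+\nabla V_n,\nabla w}$. This is the operator associated with $\nu_n$. Integration by parts gives $\int L^{(n)}w\,d\nu_n=0$ and
\begin{equation}\label{bochner}
\int(L^{(n)}w)^2d\nu_n=\int\big(|\D w|^2+\gen{\nH^2V_n\nH w,\nH w}\big)\,d\nu_n\ge\norm{\D w}_2^2 .
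\end{equation}
Its semigroup in $\R^N$ is $P_t\varphi(\xi)=\mathbb E\,\varphi(Y_t^\xi)$, where $dY=-(Y+\nabla V_n(Y))\,dt+\sqrt2\,dW$ and $Y^\xi_0=\xi$. The derivative of the drift is at most $-I$, and its higher derivatives are bounded. So the derivatives of $Y_t^\xi$ in $\xi$ are bounded uniformly in $t$, and $|\nabla P_t\varphi|\le P_t|\nabla\varphi|$. Hence for $g\in\FC$ the function $w=\int_0^\infty e^{-\lambda t}P_tg\,dt$ belongs to $\FC$, solves $\lambda w-L^{(n)}w=g$, and satisfies
\begin{equation}\label{sup}
\lambda\sup|w|\le\sup|g|,\qquad\lambda\sup|\nH w|\le\sup|\nH g| .
\end{equation}

\begin{lemma}\label{approx}
Let $|g|\le M$ and $v=R_\lambda g$. Choose $g_n\in\FC$ with $|g_n|\le M$ and $\norm{g_n-g}_2\to0$, and let $v_n\in\FC$ solve $\lambda v_n-L^{(n)}v_n=g_n$. Then $|L^{(n)}v_n|\le2M$, $v\in W^{2,2}(\Omega,\nu)$, and
\[
v_n\to v\ \text{in }W^{1,2}(\Omega,\nu),\qquad v_n\rightharpoonup v\ \text{in }W^{2,2}(\Omega,\nu),\qquad\int(L^{(n)}v_n)^2d\nu_n\to\norm{Lv}_2^2 .
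\]
\end{lemma}

\begin{proof}
The pointwise bound follows from \eqref{sup}. For $\varphi\in\FC$ we have
\[
\int(\lambda v_n\varphi+\gen{\nH v_n,\nH\varphi})\,d\nu_n=\int g_n\varphi\,d\nu_n .
\]
The choice $\varphi=v_n$ shows that $\int|\nH v_n|^2d\nu_n$ is bounded. For fixed $\varphi$, replacing $\nu_n$ by $\nu$ therefore causes an error of order $(\nu_n-\nu)(X)^{1/2}$. So every weak limit point of $(v_n)$ in $W^{1,2}(\Omega,\nu)$ equals $v$. The convergence is strong because
\[
\E_\lambda(v_n,v_n)\le\int g_nv_n\,d\nu_n\to\int gv\,d\nu=\E_\lambda(v,v).
\]
The functions $L^{(n)}v_n=\lambda v_n-g_n$ are uniformly bounded and converge to $Lv$ in $\elle^2(\Omega,\nu)$, which gives the last limit in the statement. By \eqref{bochner}, $(v_n)$ is bounded in $W^{2,2}(\Omega,\nu)$, and the remaining claims follow.
\end{proof}

By \eqref{bochner}, Lemma \ref{approx} and the density of bounded functions in $\elle^2(\Omega,\nu)$, we have $D(L)\subseteq W^{2,2}(\Omega,\nu)$ and
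\begin{equation}\label{L2}
\norm{\D u}_2\le\norm{Lu}_2\le\norm{\lambda u-Lu}_2,\qquad u\in D(L),\ \lambda>0.
\end{equation}

\begin{lemma}\label{unique}
Let $1<p\le2$, $u\in W^{1,p}(\Omega,\nu)$ and $y\in\elle^p(\Omega,\nu)$. Suppose that $\int\gen{\nH u,\nH\varphi}\,d\nu=-\int y\varphi\,d\nu$ for every $\varphi\in\FC$. Then $u\in D(L_p)$ and $L_pu=y$.
\end{lemma}

\begin{proof}
Let $g\in\FC$, and apply Lemma \ref{approx} with $\lambda=1$ and $g_n=g$. By \eqref{sup}, $v_n$ and $\nH v_n$ are uniformly bounded, so they converge to $v$ and $\nH v$ in $\elle^{p'}$. Hence
\[
\int(u-y)v\,d\nu=\int(uv+\gen{\nH u,\nH v})\,d\nu=\int ug\,d\nu .
\]
The second equality holds for cylindrical $u$, and extends by density since $v$ and $\nH v$ are bounded. By symmetry the left side is $\int g\,R_1(u-y)\,d\nu$. Thus $u=R_1(u-y)$.
\end{proof}

\section{Shifts along $H$}\label{sec:shift}

The expression in braces in \eqref{defB} is non-negative and non-decreasing in $s$, by convexity. So $B$ is its limit as $s\to0^+$, and is a Borel function. Taking $s=1$ gives $B(x,\pm h)\le S(x,h)$. Adding the expressions for $h$ and $-h$ gives $S(x,h)\le B(x,h)+B(x,-h)$. Since $\psi(r)\le\min\{1,r\}\le2\psi(r)$, we obtain
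\begin{equation}\label{omkap}
\kappa(\pm\Phi)\le\omega(\Phi)\le2\kappa(\Phi)+2\kappa(-\Phi).
\end{equation}
We also note that $S(x,th)$ is non-decreasing in $t\ge0$, and that $S(x,h)$ is lower semicontinuous in $h$. The analogue of $B$ for $V_n$ is
\[
B_n(x,h)=V_n(x+h)-V_n(x)-\gen{\nH V_n(x),h}.
\]

Let $Z=(h,A)\in H\times\mathcal H_2$, where $A$ is symmetric with eigenvalues $\alpha_i$. We put
\[
J(Z)=e^{-|h|^2/2}\prod_i(1+\alpha_i)e^{-\alpha_i}\quad\text{if }I+A\ge0,\qquad J(Z)=0\quad\text{otherwise}.
\]

\begin{lemma}\label{lemJ}
The function $J$ takes values in $[0,1]$ and is continuous in $\{|Z|<1\}$. Moreover
\[
1-J(Z)\ge\frac{|Z|^2}{2(1+|Z|)^2}\quad\text{for all }Z,\qquad 1-J(Z)\le\frac{|Z|^2}{2(1-|Z|)}\quad\text{if }|Z|<1 .
\]
\end{lemma}

\begin{proof}
Let $r=|Z|$, so that $|\alpha_i|\le r$. We may suppose $J(Z)>0$. The formula $\alpha-\log(1+\alpha)=\int_0^\alpha\frac{s}{1+s}\,ds$ gives $-\log J(Z)\ge\frac{r^2}{2(1+r)}$, and also $-\log J(Z)\le\frac{r^2}{2(1-r)}$ if $r<1$. The two inequalities follow from $\frac{s}{1+s}\le1-e^{-s}\le s$. For $r<1$ we have $-\log J(Z)=|h|^2/2+\sum_{k\ge2}k^{-1}\operatorname{tr}\big((-A)^k\big)$, which is continuous.
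\end{proof}

\begin{lemma}\label{jac}
Let $w\in\FC$ and $n\in\N$. Put $T(x)=x+\nH w(x)$ and $b(x)=J(\D w(x))\,e^{-B_n(x,\nH w(x))}$.
\begin{enumerate}
\item We have $\int b\,e^{L^{(n)}w}\,d\nu_n\ge\nu_n(X)$.
\item If $T$ is injective on a Borel set $E\subseteq X$, then for every Borel function $\varphi\ge0$
\[
\int_E(\varphi\circ T)\,b\,e^{L^{(n)}w}\,d\nu_n\le\int\varphi\,d\nu_n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=\ker\pi\oplus\R^N$, with $w$ and $V_n$ depending only on $\xi\in\R^N$. The map $T$ preserves each fibre $x+\R^N$, so by Fubini's theorem it is enough to argue in $\R^N$. Let $m(\xi)=(2\pi)^{-N/2}e^{-|\xi|^2/2-V_n(\xi)}$ and $C=\{I+\nabla^2w\ge0\}$. We have
\[
\frac{m(T\xi)}{m(\xi)}=\exp\Big(-\gen{\xi+\nabla V_n,\nabla w}-\tfrac12|\nabla w|^2-B_n(\xi,\nabla w)\Big),
\]
and therefore $b\,e^{L^{(n)}w}\,m=1_C\,(m\circ T)\,|\det\nabla T|$. Claim (2) follows from the area formula.

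Given $\eta\in\R^N$, the function $\xi\mapsto w(\xi)+|\xi-\eta|^2/2$ attains its minimum. A minimum point belongs to $C$ and satisfies $T\xi=\eta$. So $T(C)=\R^N$, and the area formula gives (1).
\end{proof}

\begin{pro}\label{abp}
Let $w\in\FC$ and $t\ne0$ satisfy $|tL^{(n)}w|\le\eps$ in $X$, and put $\beta(x)=B_n(x,t\nH w(x))$. Then
\[
\frac2{t^2}\int\psi(\beta)\,d\nu+\int\frac{e^{-\beta}\,|\D w|^2}{(1+|t||\D w|)^2}\,d\nu\le e^{2\eps}\int(L^{(n)}w)^2d\nu_n .
\]
\end{pro}

\begin{proof}
Let $y=tL^{(n)}w$ and $b=J(t\D w)e^{-\beta}$. We apply Lemma \ref{jac}(1) to $tw$ and use $\int y\,d\nu_n=0$. This gives
\[
e^{-\eps}\int(1-b)\,d\nu_n\le\int e^y(1-b)\,d\nu_n\le\int(e^y-1-y)\,d\nu_n\le\frac{e^\eps}2\int y^2d\nu_n .
\]
Since $1-b=\psi(\beta)+e^{-\beta}(1-J(t\D w))$ and $\nu\le\nu_n$, the claim follows from Lemma \ref{lemJ}.
\end{proof}

\section{Two approximation results in the sense of Lusin}\label{sec:lusin}

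The first lemma says that, outside a small set, a solution of \eqref{problem} agrees with a solution having a bounded datum. It is the decomposition of Br\'ezis and Strauss \cite{BS73}, used as in \cite{OSS26,CCLZ26,Ouh26,BHV26}. We include a proof, which is short since $\nu$ is finite.

\begin{lemma}\label{BS}
Let $f\in\elle^2(\Omega,\nu)$ and $\lambda,M>0$. There is a function $g$ such that
\[
|g|\le M,\qquad\norm g_1\le\norm f_1,\qquad\norm g_2^2\le\int\min\{f^2,2M|f|\}\,d\nu,
\]
and such that $R_\lambda f=R_\lambda g$ and $\D R_\lambda f=\D R_\lambda g$ a.e. in $\{|g|<M\}$.
\end{lemma}

\begin{proof}
For $\delta>0$ let $z_\delta$ be the minimizer in $W^{1,2}(\Omega,\nu)$ of the coercive convex functional
\[
\tfrac12\E_\lambda(z,z)+\int\big(M\delta\log\cosh(z/\delta)-fz\big)\,d\nu .
\]
Then $z_\delta=R_\lambda(f-g_\delta)$, where $g_\delta=M\tanh(z_\delta/\delta)$. By the chain rule, for every $\delta'>0$,
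\[
\int(f-g_\delta)\tanh(z_\delta/\delta')\,d\nu=\E_\lambda\big(z_\delta,\tanh(z_\delta/\delta')\big)\ge0 .
\]
Taking $\delta'=\delta$ gives $\norm{g_\delta}_2^2\le\int fg_\delta\,d\nu$. Letting $\delta'\to0$ gives $\norm{g_\delta}_1\le\norm f_1$.

Along a sequence $\delta\to0$ we have $g_\delta\rightharpoonup g$ in $\elle^2$, and then $z_\delta\rightharpoonup z=R_\lambda(f-g)$ in $W^{1,2}$. The limit satisfies $|g|\le M$, $\norm g_1\le\norm f_1$ and $\norm g_2^2\le\int fg\,d\nu$. Hence
\[
\norm g_2^2\le\int(2fg-g^2)\,d\nu\le\int\min\{f^2,2M|f|\}\,d\nu .
\]
Since $M|z_\delta|\le g_\delta z_\delta+M\delta$, weak lower semicontinuity yields
\[
M\norm z_1\le\limsup_{\delta\to0}\Big(\int fz_\delta\,d\nu-\E_\lambda(z_\delta,z_\delta)\Big)\le\int fz\,d\nu-\E_\lambda(z,z)=\int gz\,d\nu .
\]
Thus $z=0$ a.e. in $\{|g|<M\}$, and \eqref{local} completes the proof.
\end{proof}

The second lemma is a version of the estimate of \cite{ABT18}, and we follow the proof given there.

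\begin{lemma}\label{ABT}
Let $1<p\le2$, $w\in\FC$ and $\eps>0$. There is a Borel function $\Gamma:X\to[0,+\infty]$ such that $\norm\Gamma_p\le C_p\norm{\nH^2w}_p+\eps$ and
\[
|\nH w(x)-\nH w(x')|\le|x-x'|\,\big(\Gamma(x)+\Gamma(x')\big)\qquad\text{whenever }x-x'\in H\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
Since $\int|\nH^2w|^pd\nu_n\to\norm{\nH^2w}_p^p$ and $\nu\le\nu_n$, it suffices to prove the statement for each $\nu_n$, with $\eps=0$. We may then work in $\R^N$, because $|\pi h|\le|h|$ for $h\in H$. In this proof norms refer to $\nu_n$, and $A=(-L^{(n)})^{1/2}$. We use four known facts. The first two hold for all symmetric Markov semigroups, and the last two hold because $\nu_n$ has a smooth log-concave density.
\begin{itemize}
\item[(a)] $\norm{\sup_{t>0}P_t|\varphi|}_q\le C_q\norm\varphi_q$ for $q>1$ (Stein's maximal inequality, see \cite[Lemma 1.6.2]{BGL14}).
\item[(b)] $P_t\varphi-\varphi=\int_0^\infty k(s,t)P_sA\varphi\,ds$ for $\varphi\in D(A)$, with a scalar kernel such that $\int_0^\infty|k(s,t)|\,ds=4\sqrt{t/\pi}$ (\cite[Proposition 2.1]{ABT18}).
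\item[(c)] $\norm{A\varphi}_p\le C_p\norm{\nabla\varphi}_p$ for $\varphi\in C_b^\infty(\R^N)$ (Bakry \cite{Bak87}).
\item[(d)] $(P_t\varphi)^\alpha(\zeta)\le P_t(\varphi^\alpha)(\xi)\exp\frac{\alpha|\xi-\zeta|^2}{4(\alpha-1)t}$ for $\varphi\ge0$ and $\alpha>1$ (Wang's Harnack inequality, see \cite[Theorem 5.6.1]{BGL14}).
\end{itemize}
Let $F=\nabla w$ and $\alpha=(1+p)/2$, and define at every point
\[
\Gamma_1=\sup_{t>0}t^{-1/2}|P_tF-F|,\qquad\Gamma_2=\sup_{t>0}\big(P_t|\nabla F|^\alpha\big)^{1/\alpha}.
\]
Apply (c) to $\gen{F,\gamma}$, where $\gamma$ is a standard Gaussian vector, and average the $p$-th powers over $\gamma$. Since $\mathbb E|\gen{a,\gamma}|^p=\mathbb E|\gamma_1|^p\,|a|^p$ and $\mathbb E|\nabla F\gamma|^p\le|\nabla F|^p$, we get $\norm{AF}_p\le C_p\norm{\nabla F}_p$. By (b), $\Gamma_1\le4\pi^{-1/2}\sup_sP_s|AF|$ a.e. So (a), with $q=p$ and $q=p/\alpha$, gives $\norm{\Gamma_1}_p+\norm{\Gamma_2}_p\le C_p\norm{\nabla F}_p$.

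Let $\xi\neq\xi'$ and $t=|\xi-\xi'|^2$. At every point $\zeta$ of the segment from $\xi$ to $\xi'$ we have, by (d),
\[
|\nabla P_tF|(\zeta)\le P_t|\nabla F|(\zeta)\le c\,\Gamma_2(\xi),\qquad c=e^{1/(4\alpha-4)}.
\]
Comparing $F$ with $P_tF$ at both points, we find
\[
|F(\xi)-F(\xi')|\le|\xi-\xi'|\,\big(\Gamma_1(\xi)+c\,\Gamma_2(\xi)+\Gamma_1(\xi')\big).
\]
We take $\Gamma=\Gamma_1+c\,\Gamma_2$.
\end{proof}

\section{Sobolev regularity estimates}\label{sec:dir}

We first let $n\to\infty$ in Proposition \ref{abp}. We have no control of $\nH V_n$, so we eliminate it by using the estimate at two different scales.

\begin{lemma}\label{bounded}
In the situation of Lemma \ref{approx}, if $0<|t|\le1/(2M)$ then
\[
\kappa(t\nH v)\le\liminf_{n}\int\psi\big(B_n(x,t\nH v_n(x))\big)\,d\nu(x)\le4t^2\norm g_2^2 .
\]
\end{lemma}

\begin{proof}
The second inequality follows from Proposition \ref{abp} with $\eps=1$, Lemma \ref{approx} and \eqref{L2}.

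For the first, pass to a subsequence along which the lower limit is attained and $h_n=t\nH v_n$ converges a.e. to $h=t\nH v$. For $0<s<1$,
\[
B_n(x,h_n)+\frac{B_n(x,-sh_n)}s=V_n(x+h_n)-V_n(x)+\frac{V_n(x-sh_n)-V_n(x)}s .
\]
By \eqref{Vn}, the lower limit of the right side is at least $B(x,h)$ for $\nu$-a.e. $x$. By concavity, $\psi(a+b/s)\le\psi(a)+\psi(b)/s$ for $a,b\ge0$. We use Fatou's lemma, and then Proposition \ref{abp} with $-st$ in place of $t$, to get
\[
\kappa(t\nH v)\le\lim_n\int\psi(B_n(x,h_n))\,d\nu+4st^2\norm g_2^2 .
\]
Now let $s\to0$.
\end{proof}

\begin{pro}\label{dirp}
Let $1<p<2$, $\lambda>0$, $f\in\elle^p(\Omega,\nu)$ and $u=R_\lambda f$. Then $u\in W^{2,p}(\Omega,\nu)$, $u$ is a weak solution of \eqref{problem}, and
\[
\norm{\D u}_p+[\nH u]_p\le C_p\norm f_p,\qquad M\,\nu\{|\D u|>M\}\le2\norm f_1\quad\text{for all }M>0.
\]
\end{pro}

\begin{proof}
Suppose first that $f\in\elle^2(\Omega,\nu)$. Given $M$, let $g$ be as in Lemma \ref{BS} and let $v=R_\lambda g$. By \eqref{L2},
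\[
\nu\{|\D u|>M\}\le\nu\{|g|=M\}+M^{-2}\norm{\D v}_2^2\le2M^{-2}\norm g_2^2 .
\]
As $\norm g_2^2\le M\norm f_1$, this gives the weak type bound. It also gives
\[
\norm{\D u}_p^p\le2p\int\!\!\int_0^\infty M^{p-3}\min\{f^2,2M|f|\}\,dM\,d\nu=C_p\norm f_p^p .
\]
Next let $t>0$ and choose $M=1/(2t)$. The integrand of $\omega$ is at most $1$. So by \eqref{omkap} and Lemma \ref{bounded},
\[
\omega(t\nH u)\le\nu\{|g|=M\}+\omega(t\nH v)\le20t^2\norm g_2^2\le20\int\min\{t^2f^2,t|f|\}\,d\nu .
\]
Integrating against $t^{-1-p}dt$ we obtain $[\nH u]_p^p\le\frac{20}{(p-1)(2-p)}\norm f_p^p$.

For general $f$, take $f_k\in\elle^2(\Omega,\nu)$ converging to $f$ in $\elle^p$. By the bound just proved, $R_\lambda f_k\to u$ in $W^{2,p}(\Omega,\nu)$, so $u$ is a weak solution. The estimates pass to the limit along an a.e. convergent subsequence, by Fatou's lemma and the lower semicontinuity of $S(x,\cdot)$.
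\end{proof}

For $p=2$ the same scheme can be carried out with no loss in the constants.

\begin{pro}\label{dir2}
If $u\in D(L)$, then
\[
\limsup_{t\to0}\,2t^{-2}\kappa(t\nH u)\le\norm{Lu}_2^2-\norm{\D u}_2^2 .
\]
\end{pro}

\begin{proof}
Fix $\eps\in(0,1]$ and a sequence of non-zero numbers $t_j\to0$. Put $f=u-Lu$ and $M_j=\eps/(2|t_j|)$. Let $g^j$ be given by Lemma \ref{BS} with $\lambda=1$ and $M=M_j$, and let $v^j=R_1g^j$ and $A_j=\{|g^j|=M_j\}$.

We have $\norm{g^j}_2\le\norm f_2$, so $\nu(A_j)\to0$ and $v^j\to u$ in measure. As $R_1$ is injective, the only weak limit point of $(g^j)$ in $\elle^2$ is $f$. The bound on the norms then gives $g^j\to f$ strongly. Hence $Lv^j\to Lu$ and $\D v^j\to\D u$ in $\elle^2$. Moreover $M_j^2\nu(A_j)=\int_{A_j}(g^j)^2d\nu\to0$, and so
\begin{equation}\label{small}
\kappa(t_j\nH u)\le\kappa(t_j\nH v^j)+\nu(A_j)=\kappa(t_j\nH v^j)+o(t_j^2).
\end{equation}

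Let $(Y_i)$ be a dense sequence in $\elle^2(\Omega,\nu;H\times\mathcal H_2)$. We apply Lemmas \ref{approx} and \ref{bounded} to $g^j$. They provide $n_j\in\N$ and $w_j\in\FC$ such that $|t_jL^{(n_j)}w_j|\le\eps$ and, with $\beta_j(x)=B_{n_j}(x,t_j\nH w_j(x))$,
\begin{gather*}
\kappa(t_j\nH v^j)\le\int\psi(\beta_j)\,d\nu+\frac{t_j^2}j,\qquad\int(L^{(n_j)}w_j)^2d\nu_{n_j}\le\norm{Lv^j}_2^2+\frac1j,\\
\Big|\int\gen{\D w_j-\D v^j,Y_i}\,d\nu\Big|\le\frac1j\qquad\text{for }i\le j .
\end{gather*}
By \eqref{bochner} the sequence $(\D w_j)$ is bounded in $\elle^2$, so $\D w_j\rightharpoonup\D u$. Put $\theta_j=e^{-\beta_j/2}/(1+|t_j||\D w_j|)$. Proposition \ref{abp} gives
\begin{equation}\label{theta}
2t_j^{-2}\int\psi(\beta_j)\,d\nu+\norm{\theta_j\D w_j}_2^2\le e^{2\eps}\norm{Lu}_2^2+o(1).
\end{equation}
In particular $\beta_j\to0$ in measure. So $\theta_j\to1$ in measure, with $0\le\theta_j\le1$, and therefore $\theta_j\D w_j\rightharpoonup\D u$. By \eqref{small}, \eqref{theta} and weak lower semicontinuity,
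\[
\limsup_j\,2t_j^{-2}\kappa(t_j\nH u)+\norm{\D u}_2^2\le e^{2\eps}\norm{Lu}_2^2 .
\]
Letting $\eps\to0$ ends the proof.
\end{proof}

\section{The reverse estimates}\label{sec:rev}

For a general $u\in W^{2,p}(\Omega,\nu)$ we have no pointwise formula for $Lu$. The next lemma constructs a candidate $y$. Its integrability is proved afterwards.

\begin{lemma}\label{candidate}
Let $1<p\le2$, $u\in W^{2,p}(\Omega,\nu)$ and $\Phi=\nH u$. Suppose that $\omega(t\Phi)\to0$ as $t\to0$. Then there are measurable functions $\Gamma\ge|\D u|$ and $y:\Omega\to\R$ with the following properties. First, $\norm\Gamma_p\le C_p\norm{\D u}_p$. Second, the functions
\[
b_t(x)=1_{\{|t|\Gamma<1/2\}}(x)\,J(t\D u(x))\,e^{-B(x,t\Phi(x))}
\]
tend to $1$ a.e. as $t\to0$. Third, for all $t\ne0$ and all non-negative $\varphi\in\FC$,
\begin{equation}\label{mass}
\int\varphi(x+t\Phi(x))\,b_t(x)\,e^{ty(x)}\,d\nu(x)\le\int\varphi\,d\nu .
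\end{equation}
\end{lemma}

\begin{proof}
If $\D u=0$ we take $\Gamma=y=0$. Otherwise let $\Lambda_n=\sup|\nH V_n|$, put $w_0=0$, and choose $w_n\in\FC$ with
\[
(1+\Lambda_n)\norm{\D w_n-\D u}_p\le2^{-n}\norm{\D u}_p,\qquad n\ge1 .
\]
Then $(1+\Lambda_n)|\D w_n-\D u|\to0$ a.e. Let $\Gamma^n$ be given by Lemma \ref{ABT} for the function $w_n-w_{n-1}$ and $\eps=2^{-n}\norm{\D u}_p$. Define, at every point of $X$,
\[
\Gamma=\sum_{n\ge1}\big(\Gamma^n+|\D w_n-\D w_{n-1}|\big).
\]
Then $\norm\Gamma_p\le C_p\norm{\D u}_p$, $|\D w_n|\le\Gamma$ for all $n$, and $|\D u|\le\Gamma$ a.e. By the assumption on $\omega$ and monotonicity, $S(x,t\Phi(x))\to0$ a.e. as $t\to0$. Since $B\le S$, it follows that $b_t\to1$ a.e.

Let $E_t=\{|t|\Gamma<1/2\}$. If $x,x'\in E_t$ and $x-x'\in H\setminus\{0\}$, then
\[
|t\nH w_n(x)-t\nH w_n(x')|\le|t|\,|x-x'|\,(\Gamma(x)+\Gamma(x'))<|x-x'| .
\]
Two points with the same image under $x\mapsto x+t\nH w_n(x)$ differ by an element of $H$. So this map is injective on $E_t$. Put
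\[
y_n=L^{(n)}w_n,\qquad b_{t,n}(x)=1_{E_t}(x)\,J(t\D w_n(x))\,e^{-B_n(x,t\nH w_n(x))}.
\]
Lemma \ref{jac}(2) and $\nu\le\nu_n$ give
\begin{equation}\label{massn}
\int\varphi(x+t\nH w_n)\,b_{t,n}\,e^{ty_n}\,d\nu\le\int\varphi\,d\nu_n .
\end{equation}

The function $B_n(x,\cdot)$ is $2\Lambda_n$-Lipschitz, so $B_n(x,t\nH w_n)-B_n(x,t\Phi)\to0$ a.e. Also, $B_n$ is given by \eqref{defB} with $V_n$ in place of $V$, and $V_n\to V$ pointwise. Hence $\limsup_nB_n(x,h)\le B(x,h)$ whenever $V(x)<+\infty$. Together with the continuity of $J$ in $\{|Z|<1\}$, this shows that
\begin{equation}\label{liminfb}
\liminf_nb_{t,n}\ge b_t\qquad\text{a.e., for every }t\neq0 .
\end{equation}

Consider the sets
\[
A_{k,j}=\{b_{1/k,n}\ge\tfrac12\text{ and }b_{-1/k,n}\ge\tfrac12\text{ for all }n\ge j\},\qquad k,j\in\N .
\]
By \eqref{liminfb} and $b_t\to1$, they cover $\Omega$ up to a $\nu$-null set. Taking $\varphi=1$ and $t=\pm1/k$ in \eqref{massn}, we get
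\[
\int_{A_{k,j}}\cosh(y_n/k)\,d\nu\le2\nu_n(X),\qquad n\ge j.
\]
So $(y_n)$ is bounded in $\elle^2(A_{k,j},\nu)$. By a diagonal argument there is a measurable function $y$ such that, along a subsequence, $y_n\rightharpoonup y$ in $\elle^2(A_{k,j},\nu)$ for all $k$ and $j$.

Let $A$ be a measurable subset of a finite union of the sets $A_{k,j}$ on which $y$ is bounded. The functions $c_n=\varphi(x+t\nH w_n)\min\{b_{t,n},b_t\}$ converge boundedly a.e. to $c=\varphi(x+t\Phi)\,b_t$. By \eqref{massn} and the convexity of the exponential,
\[
\int_Ac_n\,e^{ty}\big(1+t(y_n-y)\big)\,d\nu\le\int\varphi\,d\nu_n .
\]
In the limit, $\int_Ac\,e^{ty}d\nu\le\int\varphi\,d\nu$. Letting $A$ increase to a set of full measure, we obtain \eqref{mass}.
\end{proof}

\begin{pro}\label{reverse}
Let $u\in W^{2,p}(\Omega,\nu)$ and $\Phi=\nH u$.
\begin{enumerate}
\item If $1<p<2$ and $[\Phi]_p<+\infty$, then $u\in D(L_p)$ and $\norm{L_pu}_p\le C_p(\norm{\D u}_p+[\Phi]_p)$.
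\item If $p=2$ and $\liminf_{t\to0^+}t^{-2}\omega(t\Phi)<+\infty$, then $u\in D(L)$ and
\[
\norm{Lu}_2^2\le\norm{\D u}_2^2+\liminf_{t\to0^+}t^{-2}\big(\kappa(t\Phi)+\kappa(-t\Phi)\big).
\]
\end{enumerate}
\end{pro}

\begin{proof}
In both cases $\omega(t\Phi)\to0$ as $t\to0$, by monotonicity, so Lemma \ref{candidate} applies. For $t>0$ let $r(t)=\int(2-b_t-b_{-t})\,d\nu$. By Lemma \ref{lemJ} and \eqref{omkap},
\begin{align}
r(t)&\le2\nu\{t\Gamma\ge\tfrac12\}+\int_{\{t\Gamma<1/2\}}\frac{t^2|\D u|^2}{1-t|\D u|}\,d\nu+\kappa(t\Phi)+\kappa(-t\Phi)\label{r1}\\
&\le2\int\min\{1,4t^2\Gamma^2\}\,d\nu+2\omega(t\Phi).\label{r2}
\end{align}

\emph{Step 1: $y\in\elle^p(\Omega,\nu)$.} Let $b=\min\{b_t,b_{-t}\}$. Then $\int(1-b)\,d\nu\le r(t)$ and $b_te^{ty}+b_{-t}e^{-ty}\ge b\,(2+t^2y^2)$. By \eqref{mass} with $\varphi=1$,
\begin{equation}\label{sum}
\int\big(b_te^{ty}+b_{-t}e^{-ty}\big)\,d\nu\le2\nu(X).
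\end{equation}
Hence $t^2\int by^2d\nu\le2r(t)$, and so
\begin{equation}\label{ymin}
\int\min\{1,t^2y^2\}\,d\nu\le t^2\int by^2d\nu+\int(1-b)\,d\nu\le3r(t).
\end{equation}

In case (1) we integrate \eqref{ymin} and \eqref{r2} against $t^{-1-p}dt$, using
\[
\int_0^\infty\min\{1,t^2a^2\}\,\frac{dt}{t^{1+p}}=\frac{2|a|^p}{p(2-p)} .
\]
We obtain $\norm y_p\le C_p(\norm{\D u}_p+[\Phi]_p)$ and $\int_0^\infty r(t)t^{-1-p}dt<+\infty$. In case (2), monotone convergence and \eqref{r2} give $\norm y_2^2\le3\liminf_{t\to0^+}t^{-2}r(t)<+\infty$. In both cases there are $t_j\to0^+$ with $r(t_j)/t_j\to0$.

\emph{Step 2: $y=L_pu$.} Let $\varphi\in\FC$ be non-negative and let $t=\pm t_j$. From \eqref{mass} and $e^{ty}\ge1+ty$ we get
\[
\int\big(\varphi(x+t\Phi)-\varphi(x)\big)\,d\nu+t\int\varphi(x+t\Phi)\,b_t\,y\,d\nu\le r(t_j)\sup\varphi .
\]
Divide by $t_j$ and let $j\to\infty$. Since $\Phi$ and $y$ are integrable, dominated convergence gives
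\[
\pm\int(\gen{\nH\varphi,\Phi}+\varphi y)\,d\nu\le0 .
\]
So this integral vanishes. Every element of $\FC$ is the difference of two non-negative ones, and Lemma \ref{unique} shows that $u\in D(L_p)$ and $L_pu=y$. This proves (1).

\emph{Step 3: the constant in case} (2). Fix $\eps>0$ and let $F_t=\{t|y|\le\eps\}$. In $F_t$ we have
\[
b_te^{ty}+b_{-t}e^{-ty}\ge2+t^2y^2-e^\eps(2-b_t-b_{-t}).
\]
So \eqref{sum} gives $t^2\int_{F_t}y^2d\nu\le e^\eps r(t)+2\nu\{t|y|>\eps\}$. As $y$ and $\Gamma$ belong to $\elle^2$, the sets $\{t|y|>\eps\}$ and $\{t\Gamma\ge1/2\}$ have measure $o(t^2)$. By \eqref{r1} and dominated convergence,
\[
\norm y_2^2\le e^\eps\Big(\norm{\D u}_2^2+\liminf_{t\to0^+}t^{-2}\big(\kappa(t\Phi)+\kappa(-t\Phi)\big)\Big).
\]
Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $u\in D(L)$, then $u\in W^{2,2}(\Omega,\nu)$, and $\omega(t\nH u)=O(t^2)$ by Proposition \ref{dir2} and \eqref{omkap}. The opposite inclusion is Proposition \ref{reverse}(2).

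For $u\in D(L)$ put $k(t)=2t^{-2}\kappa(t\nH u)$ and $k_0=\norm{Lu}_2^2-\norm{\D u}_2^2$. The same two propositions give
\[
\limsup_{t\to0}k(t)\le k_0,\qquad\liminf_{t\to0}\big(k(t)+k(-t)\big)\ge2k_0 .
\]
Hence $k(t)\to k_0$, which is \eqref{identity}. Finally, $\norm{\lambda u-Lu}_2^2=\lambda^2\norm u_2^2+2\lambda\norm{\nH u}_2^2+\norm{Lu}_2^2$ yields \eqref{identityf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainp}]
Let $u\in D(L_p)$. We apply Proposition \ref{dirp} to $f=\lambda u-L_pu$ and let $\lambda\to0$. This gives one inclusion and the right inequality in \eqref{meyer}. Proposition \ref{reverse}(1) gives the other inclusion and the left inequality. By Lemma \ref{unique}, every weak solution of \eqref{problem} equals $R_\lambda f$. The remaining claims are then contained in Proposition \ref{dirp}.
\end{proof}

\section{The Neumann condition}\label{sec:neu}

In this section Hypothesis \ref{hypreg} holds. We write the proof for $\Omega=G^{-1}(-\infty,0]$. If $\Omega=X$, one takes $\eta=1$ below and omits all terms containing $G$.

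We recall the trace theory of \cite{CL14,Fer15}, as summarized in \cite[Section 2]{ACF20}. Let $p>\frac{\tau-1}{\tau-2}$, and note that this threshold is smaller than $2$. Restriction to $G^{-1}(0)$ extends from $\FC$ to a continuous operator $\Tr:W^{1,p}(\Omega,\nu)\to\elle^1(\sigma)$. It agrees with the restriction of precise versions, so $\Tr G=0$. With $\mathbf n=\nH G/|\nH G|$, for $\varphi\in W^{1,p}(\Omega,\nu)$ and $k\in\N$ we have
\begin{equation}\label{ibp}
\int(\partial_k\varphi-\varphi\,\partial_kU-\varphi\,\hat e_k)\,d\nu=\int\Tr\varphi\,\Tr\gen{\mathbf n,e_k}\,d\sigma .
\end{equation}

Since $U$ has a continuous affine minorant, $e^{-U}\in\elle^q(X,\mu)$ for every $q<\infty$. Hence $G$, $\nH G$, $\nH^2G$ and $|\nH G|^{\pm1}$ are of class $W^{1,q}(\Omega,\nu)$ for every $q<\infty$. For the last two, approximate by $(|\nH G|^2+\eps)^{\pm1/2}$. Multiplication by such functions preserves the class
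\[
\mathcal W=\bigcap_{p<2}W^{1,p}(\Omega,\nu).
\]
By cylindrical approximation, $\Tr$ commutes with these products, with products of bounded $W^{1,2}$ functions, and with Lipschitz $C^1$ compositions. By locality, $\nu\{G=0\}=0$.

We apply \eqref{ibp} to $\varphi\,\partial_kG$ and sum over $k$. The Gaussian divergence $\dv_\mu$ is continuous from $W^{1,q}(X,\mu;H)$ to $\elle^q(X,\mu)$ (see \cite[Section 5.8]{Bog98}), so the series converges, and we get
\begin{equation}\label{div}
\int\big(\gen{\nH\varphi,\nH G}+\varphi\,\ell\big)\,d\nu=\int\Tr(\varphi\,|\nH G|)\,d\sigma,\qquad\varphi\in\mathcal W .
\end{equation}
Here $\ell=\dv_\mu\nH G-\gen{\nH U,\nH G}$ belongs to $\elle^3(\Omega,\nu)$.

Let $\chi:\R\to[0,1]$ be smooth and non-increasing, with $\chi=1$ in $(-\infty,-1]$ and $\chi=0$ in $[-1/2,+\infty)$. Put $\chi_\delta(r)=\chi(r/\delta)$. Taking $\varphi=(1-\chi_\delta(G))\,\zeta/|\nH G|^2$ in \eqref{div} and using dominated convergence, we find
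\begin{equation}\label{layer}
\lim_{\delta\to0^+}\int-\chi_\delta'(G)\,\zeta\,d\nu=\int\Tr\big(\zeta/|\nH G|\big)\,d\sigma,\qquad\zeta\in\mathcal W .
\end{equation}
The same formula holds with $\chi^2$ in place of $\chi$. By convexity, $\nH^2U\ge0$ and $\nH^2G\ge0$ a.e. (see \cite[Theorem 3.1]{FU00}). Applying \eqref{layer} to $\zeta=\varphi\gen{\nH^2G\,h,h}$, with $h\in H$ and $0\le\varphi\in\FC$, we see that $\mathrm{II}\ge0$ $\sigma$-a.e.

For $\Phi\in\elle^2(\Omega,\nu;H)$ and $y\in\elle^2(\Omega,\nu)$ we write $\dv\Phi=y$ if $\int\gen{\nH\varphi,\Phi}\,d\nu=-\int\varphi y\,d\nu$ for all $\varphi\in W^{1,2}(\Omega,\nu)$. Thus $L=\dv\nH$. If $\dv\Phi$ exists, $\theta\in W^{1,2}(\Omega,\nu)$ is bounded and $\gen{\nH\theta,\Phi}\in\elle^2$, then testing with $\theta\varphi$ for cylindrical $\varphi$ gives
\begin{equation}\label{product}
\dv(\theta\Phi)=\theta\dv\Phi+\gen{\nH\theta,\Phi}.
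\end{equation}
We call $\Phi\in W^{1,2}(\Omega,\nu;H)$ \emph{tangent} if $\Tr\gen{\Phi,\mathbf n}=0$. This is equivalent to $\gen{\Tr\Phi,\Tr\nH G}=0$. With $\Phi_i=\gen{\Phi,e_i}$ we put
\begin{gather*}
q(\Phi)=\sum_{i,j}\partial_i\Phi_j\,\partial_j\Phi_i+|\Phi|^2+\gen{\nH^2U\,\Phi,\Phi},\\
Q(\Phi)=\int q(\Phi)\,d\nu+\int\gen{\mathrm{II}\,\Tr\Phi,\Tr\Phi}\,d\sigma\in(-\infty,+\infty].
\end{gather*}

\begin{lemma}\label{tangent}
If $\Phi\in W^{1,2}(\Omega,\nu;H)$ is bounded and tangent, then $\dv\Phi$ exists and $\norm{\dv\Phi}_2^2=Q(\Phi)$.
\end{lemma}

\begin{proof}
Let $a=\gen{\Phi,\mathbf n}$ and $s=\gen{\Phi,\nH G}=a|\nH G|$.

\emph{Step 1: a Hardy inequality.} The function $a$ is bounded, belongs to $W^{1,2}(\Omega,\nu)$ and has null trace. Formula \eqref{div} with $\varphi=a^2/(\eps-G)$ gives
\begin{align*}
\Big\|\frac s{\eps-G}\Big\|_2^2&=-\int\frac{2a\gen{\nH a,\nH G}+a^2\ell}{\eps-G}\,d\nu\\
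&\le\Big\|\frac s{\eps-G}\Big\|_2\Big(2\norm{\nH a}_2+\Big\|\frac{a\,\ell}{|\nH G|}\Big\|_2\Big).
\end{align*}
Letting $\eps\to0^+$ we get $s/G\in\elle^2(\Omega,\nu)$. Write $\eta=\chi_\delta(G)$, $\eta'=\chi_\delta'(G)$ and $\eta''=\chi_\delta''(G)$. For a constant $c$ depending on $\chi$,
\begin{equation}\label{hardy}
\int(\eta'^2+|\eta\eta''|)\,s^2d\nu\le c\int_{\{G\ge-\delta\}}\frac{s^2}{G^2}\,d\nu\to0\qquad\text{as }\delta\to0^+ .
\end{equation}

\emph{Step 2: an identity for fixed $\delta$.} We claim that $\dv(\eta\Phi)$ exists and
\begin{equation}\label{cut}
\norm{\dv(\eta\Phi)+\eta's}_2^2=\int\Big(\eta^2q(\Phi)-2\eta\eta'\gen{\nH^2G\,\Phi,\Phi}+2(\eta'^2-\eta\eta'')s^2\Big)\,d\nu .
\end{equation}
Tangency is not needed for this. For a smooth cylindrical field $\Psi$, two integrations by parts in $X$ give the usual identity
\[
\int_X(\dv_\mu\Psi-\gen{\nH U,\Psi})^2e^{-U}d\mu=\int_Xq(\Psi)\,e^{-U}d\mu .
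\]
By H\"older's inequality and density, it extends to $\Psi\in\bigcap_{r<\infty}W^{1,r}(X,\mu;H)$.

Suppose first that $\Phi$ is smooth and cylindrical, and take $\Psi=\eta\Phi$. This field vanishes in $\{G>-\delta/2\}$, so the identity reads $\norm{\dv\Psi}_2^2=\int q(\Psi)\,d\nu$. We have
\begin{gather*}
q(\Psi)=\eta^2q(\Phi)+2\eta\eta'\big(\gen{\nH s,\Phi}-\gen{\nH^2G\,\Phi,\Phi}\big)+\eta'^2s^2,\\
\int\eta\eta'\gen{\nH s,\Phi}\,d\nu=\int\big(\gen{\nH(\eta's),\Psi}-\eta\eta''s^2\big)\,d\nu=-\int\big(\eta's\dv\Psi+\eta\eta''s^2\big)\,d\nu .
\end{gather*}
These formulas give \eqref{cut}.

A bounded $\Phi\in W^{1,2}(\Omega,\nu;H)$ is the limit, in $W^{1,2}$ and a.e., of uniformly bounded smooth cylindrical fields $\Phi^k$. To get the uniform bound, compose any approximating sequence with a smooth radial truncation. The right side of \eqref{cut} is continuous under this convergence, because $|\nH^2U|$, $|\nH^2G|$ and $|\nH G|^2$ are integrable. Applying \eqref{cut} to $\Phi^k-\Phi^j$, we see that $\dv(\eta\Phi^k)$ is a Cauchy sequence in $\elle^2$. The claim follows.

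\emph{Step 3: the limit $\delta\to0^+$.} We use \eqref{hardy}, and \eqref{layer} for $\chi^2$ and $\zeta=\gen{\nH^2G\,\Phi,\Phi}\in\mathcal W$. Then \eqref{cut} shows that $\norm{\dv(\eta\Phi)}_2^2\to Q(\Phi)<+\infty$. Since $\eta\Phi\to\Phi$ in $\elle^2$, weak compactness shows that $\dv\Phi$ exists. By \eqref{product} and \eqref{hardy}, $\dv(\eta\Phi)=\eta\dv\Phi+\eta's$ converges strongly to $\dv\Phi$. Hence $\norm{\dv\Phi}_2^2=Q(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainreg}]
We first check that $\nH u$ is tangent when $u\in D(L)$. This is the Neumann condition of \cite{CF18}. For $\varphi\in\FC$, testing with $(1-\chi_\delta(G))\varphi$ gives
\[
\int\chi_\delta'(G)\,\varphi\gen{\nH u,\nH G}\,d\nu=\int(1-\chi_\delta(G))\big(\gen{\nH u,\nH\varphi}+\varphi Lu\big)\,d\nu .
\]
The right side tends to $0$ with $\delta$. By \eqref{layer}, $\int\varphi\Tr\gen{\nH u,\mathbf n}\,d\sigma=0$ for every $\varphi\in\FC$. So $\Tr\gen{\nH u,\mathbf n}=0$.

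Now let $u$ be any element of $W^{2,2}(\Omega,\nu)$ such that $\Phi=\nH u$ is tangent. Then $Q(\Phi)$ is the sum of $\norm{\D u}_2^2$ and of \eqref{reilly}. For $R>0$ put $\theta_R=(1+|\Phi|^2/R^2)^{-1/2}$. The fields $\theta_R\Phi$ are bounded and tangent, and they converge to $\Phi$ in $W^{1,2}$ as $R\to\infty$. The integrands of $Q(\theta_R\Phi)$ which contain $\nH^2U$ and $\mathrm{II}$ are non-negative and increase with $R$. By Lemma \ref{tangent} and monotone convergence,
\begin{equation}\label{trunc}
\norm{\dv(\theta_R\Phi)}_2^2=Q(\theta_R\Phi)\to Q(\Phi).
\end{equation}

If \eqref{reilly} is finite, then \eqref{trunc} and weak compactness show that $\dv\Phi$ exists, that is, $u\in D(L)$.

Conversely, let $u\in D(L)$. By \eqref{product},
\[
\dv(\theta_R\Phi)=\theta_RLu-R^{-2}\theta_R^3\gen{\nH^2u\,\Phi,\Phi}.
\]
The last term is bounded by $|\nH^2u|$ and tends to $0$ a.e. So $\dv(\theta_R\Phi)\to Lu$ in $\elle^2$, and \eqref{trunc} gives $Q(\Phi)=\norm{Lu}_2^2$. Thus \eqref{reilly} is finite, and by \eqref{identity} it equals $K(u)$.
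\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Optimality of the constant and of the range of $p$}
Let $X=\Omega=\R$, let $\mu$ be the standard Gaussian measure and let $U\equiv0$. If $u$ is the Hermite polynomial of degree $k$ and $f=\lambda u-Lu$, then
\[
\norm{u''}_2^2=\frac{k(k-1)}{(\lambda+k)^2}\,\norm f_2^2 .
\]
So for each $\lambda>0$ the constant $1$ in $\norm{\nH^2u}_2\le\norm f_2$ cannot be lowered.

The restriction $p\le2$ is due to the classical corner singularities (see \cite{Gri85}). Let $p>2$ and $\gamma=2-2/p\in(1,2)$. In $X=\R^2$, with the standard Gaussian measure and $U\equiv0$, let $\Omega$ be the convex sector $\{0\le\vartheta\le\pi/\gamma\}$ in polar coordinates $(r,\vartheta)$. Take $u=\zeta(r)\,r^\gamma\cos(\gamma\vartheta)$, where $\zeta$ is smooth, compactly supported and equal to $1$ near $0$.

The function $u$ is of class $C^1$ in $\Omega$, is harmonic near the vertex, and has null normal derivative on the two sides. So it is the weak solution of \eqref{problem} for a bounded $f$, and $u\in D(L_p)$. Near the vertex, $|\nabla^2u|$ is a positive multiple of $r^{-2/p}$. Hence $u\notin W^{2,p}(\Omega,\mu)$.

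\subsection{Arbitrary convex sets}
Let $U\equiv0$. Then $\omega(\Phi)$ is the measure of the set of $x\in\Omega$ such that $x+\Phi(x)$ or $x-\Phi(x)$ lies outside $\Omega$. Moreover, $B(x,h)=0$ if $x+h\in\Omega$ and $x-sh\in\Omega$ for some $s>0$, while $B(x,h)=+\infty$ otherwise. If $u\in D(L)$ and $h=t\nH u(x)$, such an $s$ exists for a.e. $x\in\Omega$, because $\omega(s\nH u)\to0$ as $s\to0$. So \eqref{identity} becomes
\[
\norm{Lu}_2^2=\norm{\nH^2u}_2^2+\norm{\nH u}_2^2+\lim_{t\to0}\frac2{t^2}\,\mu\{x\in\Omega\mid x+t\nH u(x)\notin\Omega\}.
\]

For instance, let $\mu$ be the Wiener measure on $X=\{x\in C[0,1]\mid x(0)=0\}$, and let $r>0$. The formula above applies to the sets $\{\max|x|\le r\}$ and $\{\min x\ge-r\}$, whose natural defining functions are not twice differentiable. Theorems \ref{main2} and \ref{mainp} also apply to these sets with non-smooth weights, such as $U(x)=\max|x|$ or $U(x)=\int_0^1|x(\xi)|\,d\xi$.

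\subsection{A set with curved boundary}
In the same Wiener space let $G(x)=\int_0^1x(\xi)^2d\xi-r^2$ and $U\equiv0$. The function $G$ is a continuous convex quadratic polynomial, and $|\nH G|^{-1}$ has finite moments of every order by \cite[Section 7.1]{CF18}. So Hypothesis \ref{hypreg} holds, and $\gen{\nH^2G\,h,h}=2\norm h^2_{\elle^2(0,1)}$.

By Theorem \ref{mainreg}, the domain of the Ornstein--Uhlenbeck operator in $\Omega=\{G\le0\}$ consists exactly of the functions $u\in W^{2,2}(\Omega,\mu)$ which satisfy the Neumann condition and for which
\[
2\int_{G^{-1}(0)}\frac{\norm{\Tr\nH u}^2_{\elle^2(0,1)}}{|\nH G|}\,d\rho<+\infty .
\]
For these functions the last expression equals $\norm{Lu}_2^2-\norm{\nH^2u}_2^2-\norm{\nH u}_2^2$.

\end{document}
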